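\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\parskip \medskipamount

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\bp}{\operatorname{bp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Addressings of Complete Multipartite Graphs\\ and Large Joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Double the edges of a perfect matching in $K_{2m}$. How many complete bipartite graphs are needed to partition the resulting multigraph? This problem goes back to Zaks in 1988, and is the Graham--Pollak addressing problem for the graph $K_{2,\dots,2}$. The best bounds have been about $m+\sqrt{2m}$, due to Hoffman, and about $3m/2$, due to Zaks. We settle the problem asymptotically: the answer is $m+O(m^{2/3})$.

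It follows that a complete multipartite graph on $n$ vertices, with $m$ classes of size at least 2, has optimal addressings of length $n-m+O(m^{2/3})$. This closes, to first order, the gaps left by Alon, Cioab\u{a}, Gilbert, Koolen and McKay.

Our construction is related to the circle construction of Leader and Tan for odd covers. The circle gives a short `partition' with negative coefficients, and we remove these by passing to a higher-dimensional grid. We also show that this can be done in general: for every multigraph $H$, the eigenvalue lower bound is asymptotically exact for the join of many copies of $H$.
\end{abstract}

\section{Introduction}

The \emph{biclique partition number} $\bp(G)$ of a loopless multigraph $G$ is the least number of bicliques (complete bipartite graphs) whose edge sets partition the edges of $G$. For a real symmetric matrix $M$, let $h(M)$ be the larger of its number of positive eigenvalues and its number of negative eigenvalues, and write $h(G)$ when $M$ is the adjacency matrix of $G$. Graham and Pollak~\cite{GP} proved that
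\begin{equation}\label{eq:eig}
\bp(G)\ge h(G),
\end{equation}
a bound that they attribute to Witsenhausen. Following Kratzke, Reznick and West~\cite{KRW}, $G$ is called \emph{eigensharp} if equality holds.

These notions arose from the addressing problem. An \emph{addressing} of a connected graph $G$ gives each vertex a word over $\{0,1,*\}$, all of the same length, so that the distance between two vertices is the number of places where one word has a 0 and the other has a 1. The least possible length $N(G)$ is the biclique partition number of the \emph{distance multigraph} $D(G)$, in which the multiplicity of a pair is its distance in $G$. Winkler~\cite{winkler} showed that $N(G)\le n-1$ for every connected graph on $n$ vertices.

Write $K(a;m)$ for the complete multipartite graph with $m$ classes of size $a$. The Graham--Pollak theorem says that $N(K(1;m))=m-1$, but the next case has remained open. The distance multigraph of $K(2;m)$ is $K_{2m}$ with a perfect matching doubled. We call this multigraph $D_m$, and put $z(m)=\bp(D_m)$. Zaks~\cite{zaks} was led to $z(m)$ by a question on nearly-neighbourly families of tetrahedra. For $m\ge2$ it is known that
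\begin{equation}\label{eq:HZ}
m+\lfloor\sqrt{2m}\rfloor-1\le z(m)\le\lceil 3m/2\rceil-1,
\end{equation}
where the upper bound is due to Zaks and the lower bound to Hoffman~\cite{hoffman}. The problem is highlighted by Cioab\u{a}, Elzinga, Markiewitz, Vander Meulen and Vanderwoerd~\cite{CEMVV}, and again by Alon, Cioab\u{a}, Gilbert, Koolen and McKay~\cite{ACGKM}. We know of no later improvement to either bound.

For larger classes, the authors of \cite{ACGKM} used computer searches to show that
\[
N(K(3;3s))\le 8s-1,\qquad N(K(4;4s))\le 15s-1,\qquad N(K(5;5s))\le 24s-1.
\]
The lower bounds given by \eqref{eq:eig} are $6s$, $12s$ and $20s$, and they asked for these gaps to be closed.

We will show that in all of these problems the lower bound is asymptotically correct. We prove that
\[
z(m)=m+O(m^{2/3}),
\]
and deduce that $N(G)=n-m+O(m^{2/3})$ for every complete multipartite graph $G$ with $n$ vertices and $m\ge1$ classes of size at least 2. In particular $N(K(a;m))=(a-1)m+O(m^{2/3})$, uniformly in $a\ge2$. We do not find $z(m)$ exactly: the order of $z(m)-m$ is left between $m^{1/2}$ and $m^{2/3}$.

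The construction shares its use of opposite points with the work of Leader and Tan~\cite{LT} on odd covers. They place $2m$ points on a circle and cut the circle along each diameter. Opposite points give the same cut, so only $m$ cuts are needed. For $D_m$, the same saving gives a decomposition with $m+1$ terms, but at the price of some minus signs. These would be invisible modulo 2, but they are not allowed in a partition. Our partition can be viewed as running the circle construction along the lines of a three-dimensional grid, and using the other two directions to trade each negative vertex for a set of genuine vertices.

This trade is not special to $D_m$. The \emph{join} of some multigraphs is obtained from their disjoint union by adding one edge between each two vertices that lie in different ones. Write $H^{\vee m}$ for the join of $m$ copies of $H$, so that $D_m$ is the join of $m$ double edges. We will show that
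\[
\bp(H^{\vee m})=h(H^{\vee m})+o(m)
\]
for \emph{every} fixed multigraph $H$, whether or not $H$ is eigensharp. As an application, the eigenvalue bound determines both $\bp(G)$ and $N(G)$ to within $o(n)$ for every connected graph $G$ on $n$ vertices whose complement is planar.

Some of our tools have precedents. Defining graphs on a grid by comparing coordinates, and partitioning them by tiling a small cube, is the method of Huang and Sudakov~\cite{HS} and of Shigeta and Amano~\cite{SA}. One of the tilings in the proof of Theorem~\ref{thm:cube} is the smallest case of a cyclic family in \cite{SA}. The idea of adding dimensions until a tiling exists, used in Lemma~\ref{lem:absorb}, is in the spirit of Gruslys, Leader and Tan~\cite{GLT}. The closest result to our theorem on joins seems to be that of Haviv and Parnas~\cite{HP}, who showed that the binary rank is close to the real rank for matrices with certain circulant diagonal blocks and ones elsewhere.

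\section{Complete multipartite graphs}\label{sec:multi}

In this section we prove that $z(m)=m+O(m^{2/3})$, and then deal with all complete multipartite graphs. Throughout, we allow a biclique to have an empty side, and we use the fact that deleting vertices cannot increase $\bp$.

We begin with the circle. Treat vertices as variables, and identify a multigraph with the quadratic form that is the sum of its edges. A biclique is then the product of the sums of its two sides. Place the vertices $u_1,\dots,u_m,v_1,\dots,v_m$ of $D_m$ around a circle in this order, so that the doubled edges $u_jv_j$ are the diameters. Let $S_j$ be the sum of the $m$ vertices that follow $u_j$, and let $V$ be the sum of all the vertices. Joining each vertex to the $m$ vertices that follow it gives exactly $D_m$, and so
\begin{equation}\label{eq:circle}
D_m=\sum_{j=1}^m\bigl(u_jS_j+v_j(V-S_j)\bigr)=\sum_{j=1}^m(u_j-v_j)S_j+(v_1+\dots+v_m)V.
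\end{equation}
Our aim is to turn the products $(u_j-v_j)S_j$ into bicliques.

Let $\Omega=\{-,0,+\}$, identified with $\{-1,0,1\}$, and let $[k]=\{1,\dots,k\}$. The \emph{pattern} of an ordered pair of points $X,Y\in[k]^d$ is
\[
\sigma(X,Y)=\bigl(\operatorname{sgn}(Y_1-X_1),\dots,\operatorname{sgn}(Y_d-X_d)\bigr)\in\Omega^d.
\]
Thus $\sigma(Y,X)=-\sigma(X,Y)$. In describing subsets of $\Omega^d$, we write $\pm$ for an arbitrary nonzero entry and $*$ for an arbitrary entry, with all choices independent. For example, $(\pm,*,0)$ has six elements. We identify a set with its indicator function, and write $\delta$ for the indicator function of the origin.

A \emph{line} in $\Omega^d$ is a set of three points that agree in all but one coordinate. If $L$ is a line missing the origin, then $-L$ is a different line, and we call $L,-L$ an \emph{opposite pair}. The point of lines is that they are cheap.

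\begin{lemma}\label{lem:lines}
Let $f$ be a function on $\Omega^d$.
\begin{enumerate}
\item[(i)] Suppose that $f$ is a sum of $t$ lines. Take two disjoint copies of $[k]^d$, and join $X$ in the first to $Y$ in the second by $f(\sigma(X,Y))$ edges. This multigraph has a partition into $tk^{d-1}$ bicliques.
\item[(ii)] Suppose that $f$ is a sum of $t$ opposite pairs of lines. Take one copy of $[k]^d$, and join distinct $X$ and $Y$ by $f(\sigma(X,Y))$ edges. This multigraph has a partition into $tk^{d-1}$ bicliques.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be a line in direction $i$. Split $[k]^d$ into $k^{d-1}$ classes according to the coordinates other than the $i$th. The set of $Y$ with $\sigma(X,Y)\in L$ depends only on the class of $X$. So the ordered pairs with pattern in $L$ are partitioned into $k^{d-1}$ product sets, which proves (i).

If $L$ misses the origin, then two points of the same class never have their pattern in $L$. The two factors of each product set are therefore disjoint, and form a biclique on $[k]^d$. These bicliques cover $\{X,Y\}$ once if $\sigma(X,Y)\in L\cup-L$, and not at all otherwise. This proves (ii).
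\end{proof}

Here is how the construction relates to the circle. Index the doubled edges by $[k]^3$, and apply \eqref{eq:circle} along each line of the grid in the second direction. The product at a point $Z$ has first factor $u_Z-v_Z$. Its second factor consists of the $u_Y$ with $\sigma(Z,Y)=(0,+,0)$ and the $v_Y$ with $\sigma(Z,Y)=(0,-,0)$ or $(0,0,0)$. The grid has only $3k^2$ axis-parallel lines, so we can afford to alter the factors by sums of $v$'s along such lines. A line in the first direction cancels $-v_Z$, and lines in the second and third directions move the $v$'s of the second factor to the patterns $(0,+,\pm)$. We now check directly that the resulting bicliques work.

\begin{thm}\label{thm:cube}
For every $k\ge1$ we have $z(k^3)\le k^3+15k^2$.
\end{thm}
\begin{proof}
Let the vertices be $u_X$ and $v_X$ for $X\in[k]^3$, with the edges $u_Xv_X$ doubled. For each $Z\in[k]^3$, take the biclique with sides
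\begin{align*}
A_Z&=\{u_Z\}\cup\{v_X:\sigma(Z,X)\in(\pm,0,0)\},\\
B_Z&=\{u_Y:\sigma(Z,Y)=(0,+,0)\}\cup\{v_Y:\sigma(Z,Y)\in(0,+,\pm)\}.
\end{align*}
These sides are disjoint, as one sees from the second coordinate.

If a vertex indexed by $X$ is in $A_Z$ and a vertex indexed by $Y$ is in $B_Z$, then $Z$ must be $(Y_1,X_2,X_3)$. It follows that each ordered pair of vertices lies in at most one of the sets $A_Z\times B_Z$. Those that do are as follows:
\[
\begin{array}{c|cccc}
\text{pair}&(u_X,u_Y)&(v_X,v_Y)&(u_X,v_Y)&(v_X,u_Y)\\ \hline
\sigma(X,Y)&(0,+,0)&(\pm,+,\pm)&(0,+,\pm)&(\pm,+,0)
\end{array}
\]
We consider the three kinds of edge in turn, remembering that reversing a pair negates its pattern.

An edge $u_Xu_Y$ is covered once if its pattern is in $(0,\pm,0)$, and otherwise is not covered. The nonzero patterns that remain are
\[
(\pm,*,0)+(0,*,\pm)+(\pm,*,\pm),
\]
which is a sum of four opposite pairs of lines.

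An edge $v_Xv_Y$ is covered once if its pattern is in $(\pm,\pm,\pm)$, and otherwise is not covered. The 18 nonzero patterns that remain are
\[
(\pm,*,0)+(0,\pm,*)+(*,0,\pm),
\]
which is a sum of three opposite pairs of lines.

Finally, the pair $u_Xv_Y$ has multiplicity $(1+\delta)(\sigma(X,Y))$ in $D_{k^3}$. It is covered once if $\sigma(X,Y)$ is in $(0,+,\pm)$ or $(\pm,-,0)$, and otherwise is not covered. What remains is
\[
1+\delta-(0,+,\pm)-(\pm,-,0)=(0,*,0)+(\pm,+,*)+(*,-,\pm)+(*,0,*),
\]
as may be checked for each of the three values of the second coordinate. The right-hand side is a sum of $1+2+2+3=8$ lines.

By Lemma~\ref{lem:lines}, all the remaining edges can be partitioned into $(4+3+8)k^2$ bicliques.
\end{proof}

For general $m$, take $k=\lceil m^{1/3}\rceil$, so that $m\le k^3<m+3k^2$. Deleting vertices, and recalling \eqref{eq:HZ}, we obtain the asymptotic solution of the problem of Zaks.

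\begin{corollary}\label{cor:zaks}
For every $m\ge1$ we have $z(m)\le m+18\lceil m^{1/3}\rceil^2$. Hence $N(K(2;m))=z(m)=m+O(m^{2/3})$.
\end{corollary}

We now turn to arbitrary class sizes. It turns out that the whole saving can be made on two vertices from each class. We write $J$ for an all-ones matrix, and note that adding $J$ to a symmetric matrix changes the number of eigenvalues of each sign by at most one.

\begin{thm}\label{thm:multi}
Let $G$ be a complete multipartite graph on $n$ vertices with at least two classes, of which exactly $m\ge1$ have size at least 2. Then
\[
n-m-1\le N(G)\le n-m+18\lceil m^{1/3}\rceil^2+1.
\]
\end{thm}
\begin{proof}
Subtracting $J$ from the distance matrix of $G$ leaves a block diagonal matrix, with a block $J-2I$ for each class. A block of order $a$ has $a-1$ negative eigenvalues if $a\ge2$, and one if $a=1$. This makes $n-m$ in all, and so the lower bound follows from \eqref{eq:eig}.

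For the upper bound, let $W$ consist of two vertices from each class of size at least 2. Let $R$ be the set of the other $n-2m$ vertices, in any order. On $W$ the distance multigraph is $D_m$, which we partition into $z(m)$ bicliques. Add the biclique with sides $W$ and $R$. Then, for each $x\in R$, add the star joining $x$ to all the other vertices of its class and to all the later vertices of $R$ in other classes. Every pair meeting $R$ is now covered twice if it lies inside a class, and once otherwise. Thus $N(G)\le z(m)+1+n-2m$, and Corollary~\ref{cor:zaks} completes the proof.
\end{proof}

In particular, the three families from \cite{ACGKM} mentioned in the Introduction have optimal lengths $6s+O(s^{2/3})$, $12s+O(s^{2/3})$ and $20s+O(s^{2/3})$.

\section{Large joins}\label{sec:joins}

In this section we show that the join of many copies of any multigraph is asymptotically eigensharp. The plan is the same as before. We find a signed decomposition, replace its coefficients by genuine sets of patterns, and cover what is left by lines.

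The part of \eqref{eq:circle} is played by the following consequence of Meyer's theorem. This theorem states that an indefinite rational quadratic form in at least five variables has a nontrivial rational zero (see \cite[Chapter IV]{serre}).

\begin{lemma}\label{lem:signed}
Let $M$ be the adjacency matrix of a multigraph on a set $T$. Then for some $r\le h(M)+2$ there are vectors $a_1,b_1,\dots,a_r,b_r\in\mathbb{Z}^T$ such that
\[
M_{xy}=\sum_{s=1}^r\bigl(a_s(x)b_s(y)+a_s(y)b_s(x)\bigr)\qquad\text{for all }x,y\in T.
\]
\end{lemma}
\begin{proof}
The form $Q(\xi)=\frac12\xi^{\mathsf T}M\xi$ has integer coefficients. Over $\mathbb{Q}$, it is the orthogonal sum of a zero form, $w$ hyperbolic planes, and a form with no nontrivial zero, of signature $(p,q)$ say. We have $h(M)=w+\max(p,q)$, and $\min(p,q)\le2$ by Meyer's theorem. So $Q$ vanishes on a rational subspace $W$ of codimension $r=w+p+q\le h(M)+2$.

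Extend a basis of $W\cap\mathbb{Z}^T$ to a basis of $\mathbb{Z}^T$. The coordinates in this basis are integer linear forms, and $W$ is the common zero set of $r$ of them, say $\ell_1,\dots,\ell_r$. In these coordinates every monomial of $Q$ involves one of $\ell_1,\dots,\ell_r$. Hence $Q=\sum_s\ell_s\ell'_s$ for some integer linear forms $\ell'_s$, and we let $a_s$ and $b_s$ be the coefficient vectors of $\ell_s$ and $\ell'_s$.
\end{proof}

Call a function on $\Omega^d$ \emph{null} if it is an integer linear combination of lines, and write $f\equiv g$ if $f-g$ is null. Put $\bar f(p)=f(-p)$. For $f$ on $\Omega^d$ and $g$ on $\Omega^e$, let $f\otimes g$ be the function $f(p)g(q)$ on $\Omega^{d+e}$. The negative of a line is a line, and so is the product of a line with a point. Hence both of these operations respect $\equiv$.

The next lemma lets us imitate any integer coefficient by a set.

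\begin{lemma}\label{lem:imitate}
For every integer $a$ there are $e\ge1$ and a set $W\subset\Omega^e$ such that $W\equiv a\delta$ and $W\cap-W=\emptyset$.
\end{lemma}
\begin{proof}
In one dimension we have $\{-,+\}\equiv-\delta$. It follows that $(+,\pm,\pm)\equiv(+,0,0)$, and so
\[
W_{-1}=\{(-,0,0)\}\cup(+,\pm,\pm)
\]
satisfies $W_{-1}\equiv-\delta$. This set is disjoint from its negative. For $a=1$ take $W_1=W_{-1}\times\{-,+\}$, and for $a=0$ take the empty set. For any other $a$, take the union of $|a|$ copies of $W_1$ or of $W_{-1}$, placed on disjoint blocks of coordinates and padded with zeros.
\end{proof}

In Theorem~\ref{thm:cube} we wrote the leftover patterns as sums of lines by hand. In general we will know only that they form a nonnegative null function. We now show that this is enough, once extra dimensions have been added.

\begin{lemma}\label{lem:absorb}
Let $d\ge1$, and let $f$ be a nonnegative null function on $\Omega^d$. Define $F$ on $\Omega^d\times\Omega^c$ by $F(p,0)=f(p)$ and $F(p,q)=1$ for $q\ne0$. Then, for all sufficiently large $c$, the following hold.
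\begin{enumerate}
\item[(i)] $F$ is a sum of lines.
\item[(ii)] If $f(0)=0$ and $f=g+\bar g$ for some null $g$, then $F$ is a sum of opposite pairs of lines.
\end{enumerate}
\end{lemma}
\begin{proof}
Write
\[
f=\sum_{j=1}^tU_j-\sum_{i=1}^tV_i,
\]
where each $U_j$ and $V_i$ is a line or is empty. In case (ii) we arrange instead that each is empty or of the form $L\cup-L$ for a line $L$. This is possible because $L+\bar L$ is either the set $L\cup-L$ or twice that set. In both cases, every $U_j$ and $V_i$ is a disjoint union of lines.

Let $c\ge3t+1$. Call one coordinate of $\Omega^c$ \emph{vertical}, and choose $3t$ further distinct coordinates $\alpha_i,\beta_j,\gamma_j$, where $i,j\in[t]$. Define subsets of $\Omega^c$ as follows.
\begin{itemize}
\item $N_0$ consists of the two points that are nonzero exactly in the vertical coordinate.
\item $N_i$ consists of the two points that are nonzero exactly in coordinate $\alpha_i$.
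\item $P_j$ consists of the four points that are nonzero exactly in coordinates $\beta_j$ and $\gamma_j$.
\item $\Gamma$ is the complement of $N_0\cup\{0\}$.
\end{itemize}
We claim that, whenever $I,I'\subset[t]$ and $|I|\le|I'|$, the function
\[
\Phi_{I,I'}=\Gamma+(|I'|-|I|)\delta-\sum_{i\in I}N_i-\sum_{j\in I'}P_j
\]
is the sum of a family of lines that is invariant under negation.

For a set $C$ of non-vertical coordinates, let $\Gamma_C$ consist of the points of $\Gamma$ whose non-vertical coordinates outside $C$ are zero. Each $\Gamma_C$ is a union of vertical lines and is invariant under negation, and disjoint sets $C$ give disjoint sets $\Gamma_C$. Match the elements of $I$ with distinct elements of $I'$.

If $j\in I'$ is unmatched, take $C=\{\beta_j,\gamma_j\}$. Showing only the vertical coordinate, $\beta_j$ and $\gamma_j$, in that order, we have
\[
\Gamma_C+\delta-P_j=(0,*,0)+(*,0,\pm)+(\pm,\pm,*).
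\]
If $i\in I$ is matched with $j$, take $C=\{\alpha_i,\beta_j,\gamma_j\}$. Showing only the vertical coordinate, $\alpha_i$, $\beta_j$ and $\gamma_j$, we have
\begin{align*}
\Gamma_C-N_i-P_j={}&(*,0,0,\pm)+(0,*,\pm,0)+(0,\pm,*,\pm)\\
&+(\pm,\pm,*,*)+(\pm,0,\pm,*).
\end{align*}
Both identities are checked by treating separately the points with zero and with nonzero vertical coordinate. Each set on the right splits into lines in the direction of its first $*$, and this family of lines is invariant under negation. There are $|I'|-|I|$ unmatched indices, which accounts for the multiple of $\delta$. The part of $\Gamma$ outside the chosen sets $\Gamma_C$ is a union of vertical lines, again invariant under negation. This proves the claim.

For $p\in\Omega^d$, let $I(p)=\{i:p\in V_i\}$ and $I'(p)=\{j:p\in U_j\}$. Then $|I'(p)|-|I(p)|=f(p)\ge0$. Since $F(p,\cdot)=\Gamma+N_0+f(p)\delta$, we have
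\[
F=\sum_{p\in\Omega^d}\{p\}\otimes\Phi_{I(p),I'(p)}+\Omega^d\otimes N_0+\sum_{i=1}^tV_i\otimes N_i+\sum_{j=1}^tU_j\otimes P_j.
\]
Every term here is a sum of lines, which proves (i).

In case (ii) we have $I(-p)=I(p)$ and $I'(-p)=I'(p)$, so we may use the same lines in $\Omega^c$ for $p$ and for $-p$. Each of the other terms also splits into a family of lines that is invariant under negation. So the whole family is invariant, counting multiplicities. No line in it contains the origin, since $F(0,0)=0$, and therefore the lines fall into opposite pairs.
\end{proof}

\begin{thm}\label{thm:join}
Let $H$ be a multigraph with adjacency matrix $M$. Then, as $m\to\infty$,
\[
\bp(H^{\vee m})=h(H^{\vee m})+o(m)=\bigl(h(M-J)+o(1)\bigr)m.
\]
\end{thm}
\begin{proof}
We will first show that every multigraph $H$ satisfies
\begin{equation}\label{eq:weak}
\bp(H^{\vee m})\le\bigl(h(H)+3+o(1)\bigr)m.
\end{equation}
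Let $T$ be the vertex set of $H$, and take $a_1,b_1,\dots,a_r,b_r$ from Lemma~\ref{lem:signed}. For each $s\in[r]$ and $x\in T$, use Lemma~\ref{lem:imitate} to choose sets
\[
\cA_{s,x}\equiv a_s(x)\delta\qquad\text{and}\qquad\cB_{s,x}\equiv b_s(x)\delta,
\]
each disjoint from its own negative. In particular, none of them contains the origin. Place these $2r|T|$ sets in a common cube $\Omega^d$, padding with zeros, so that each has its own block of coordinates and the first coordinate is in no block. Let $\Lambda$ be the line through the origin of $\Omega^d$ in the first direction.

Define
\[
E_{s,x,y}=\{\beta-\alpha:\alpha\in\cA_{s,x},\ \beta\in\cB_{s,y}\}\qquad\text{and}\qquad S_{xy}=\sum_{s=1}^r\bigl(E_{s,x,y}+\overline{E_{s,y,x}}\bigr).
\]
The set $E_{s,x,y}$ is the product of $-\cA_{s,x}$ and $\cB_{s,y}$ on their two blocks, padded with zeros. So $E_{s,x,y}\equiv a_s(x)b_s(y)\delta$, and hence $S_{xy}\equiv M_{xy}\delta$.

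Every point of $E_{s,x,y}$ is nonzero on both of its two blocks and zero elsewhere. So the $2r$ sets making up $S_{xy}$ all miss $\Lambda$, and two of them can meet only if they use the same two blocks. This happens only for $E_{s,x,x}$ and its negative, and those are disjoint because $\cA_{s,x}\cap-\cA_{s,x}=\emptyset$. Thus $S_{xy}$ is the indicator function of a set missing $\Lambda$. It follows that
\[
f_{xy}=1-\Lambda+M_{xy}\delta-S_{xy}
\]
is a nonnegative null function on $\Omega^d$.

Moreover, $f_{xx}$ satisfies the hypotheses of Lemma~\ref{lem:absorb}(ii). Indeed, $f_{xx}(0)=M_{xx}=0$. The lines parallel to $\Lambda$, other than $\Lambda$ itself, form opposite pairs, and we let $g_0$ be the sum of one line from each pair. Then $f_{xx}=g+\bar g$, where $g=g_0-\sum_sE_{s,x,x}$, and $g$ is null because $\sum_sa_s(x)b_s(x)=M_{xx}/2=0$. Fix $c$ large enough for Lemma~\ref{lem:absorb} to apply to all the $f_{xy}$, and let $F_{xy}$ be the resulting functions on $\Omega^{d+c}$. From now on we regard $\Omega^d$ as a subset of $\Omega^{d+c}$, by padding with zeros.

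Suppose that $m=k^{d+c}$, and take $T\times[k]^{d+c}$ as the vertex set of $H^{\vee m}$. Distinct vertices $(x,X)$ and $(y,Y)$ are then joined by $(1-\delta+M_{xy}\delta)(\sigma(X,Y))$ edges. For each $Z\in[k]^{d+c}$ and each $s\in[r]$, take the biclique with sides
\[
\{(x,X):\sigma(Z,X)\in\cA_{s,x}\}\qquad\text{and}\qquad\{(y,Y):\sigma(Z,Y)\in\cB_{s,y}\}.
\]
These sides are disjoint, since the sets $\cA_{s,x}$ and $\cB_{s,x}$ are disjoint. For each $Z$, take also the biclique with sides
\[
T\times\{Z\}\qquad\text{and}\qquad T\times\{Y:\sigma(Z,Y)=(+,0,\dots,0)\}.
\]
This makes $(r+1)m$ bicliques in all.

Suppose that $(x,X)$ is in the first side and $(y,Y)$ is in the second side of the biclique given by $Z$ and $s$. Then $Z$ agrees with $X$ outside the block of $\cA_{s,x}$, and with $Y$ outside the block of $\cB_{s,y}$. So for given $s$ there is at most one such $Z$, and there is one precisely when $\sigma(X,Y)\in E_{s,x,y}$. Counting both orders, the bicliques of the first kind cover the pair $\{(x,X),(y,Y)\}$ exactly $S_{xy}(\sigma(X,Y))$ times. The bicliques of the second kind cover it $(\Lambda-\delta)(\sigma(X,Y))$ times.

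The multiplicity that remains is therefore exactly $F_{xy}(\sigma(X,Y))$. Apply part (i) of Lemmas~\ref{lem:absorb} and~\ref{lem:lines} to each pair of distinct elements $x,y\in T$, and part (ii) to each $x=y$. This partitions the remaining edges into $O(k^{d+c-1})$ bicliques, where the implied constant depends only on $H$. Since $r+1\le h(H)+3$, we obtain \eqref{eq:weak} when $m=k^{d+c}$. The general case follows by rounding $m$ up to the next such power.

It remains to remove the constant 3. Put $\eta=h(M-J)$. The adjacency matrix of $H^{\vee m}$ is $J$ plus a block diagonal matrix with $m$ blocks equal to $M-J$. Hence $|h(H^{\vee m})-\eta m|\le1$, and the lower bound follows from \eqref{eq:eig}. Now fix $\ell$, and apply \eqref{eq:weak} to the join of $\lceil m/\ell\rceil$ copies of $H^{\vee\ell}$. This gives
\[
\bp(H^{\vee m})\le\bigl(\eta\ell+4+o(1)\bigr)\lceil m/\ell\rceil.
\]
So $\limsup_{m\to\infty}\bp(H^{\vee m})/m\le\eta+4/\ell$ for every $\ell$, as required.
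\end{proof}

Theorem~\ref{thm:join} extends to multigraphs that become joins of small pieces when a few vertices are removed. We give one example. It uses the following result of Lipton and Tarjan~\cite{lipton}: for every $\varepsilon>0$ there is a $C$ such that every planar graph on $n$ vertices can be broken into components of size at most $C$ by deleting at most $\varepsilon n$ vertices.

\begin{corollary}\label{cor:planar}
Fix $\mu\ge1$. Let $G$ be a multigraph on $n$ vertices with all multiplicities at most $\mu$, in which the pairs of multiplicity other than 1 form a planar graph. Then $\bp(G)=h(G)+o(n)$.

In particular, if $G$ is a connected simple graph whose complement is planar, then $\bp(G)=h(G)+o(n)$ and $N(G)=h(D(G))+o(n)$.
\end{corollary}
\begin{proof}
Fix $\varepsilon>0$, and take $C$ as above. After deleting at most $\varepsilon n$ vertices, $G$ becomes a join of multigraphs on at most $C$ vertices each. Let $R$ be the number of isomorphism types of such multigraphs with multiplicities at most $\mu$, and put $m=\lceil\varepsilon n/(RC)\rceil$. Delete fewer than $m$ pieces of each type, so that the number left of each type is a multiple of $m$. This removes at most $\varepsilon n$ further vertices.

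What remains is $H^{\vee m}$ for some $H$ on at most $RC/\varepsilon$ vertices. There are only finitely many possibilities for $H$, so Theorem~\ref{thm:join} gives $\bp(H^{\vee m})\le h(H^{\vee m})+\varepsilon n$ for large $n$. Also $h(H^{\vee m})\le h(G)$, by interlacing. The edges at the deleted vertices can be partitioned into at most $2\mu\varepsilon n$ stars. Hence $\bp(G)\le h(G)+(2\mu+1)\varepsilon n$, and the first assertion follows from \eqref{eq:eig}.

For the second, note that a shortest path on nine vertices would give a copy of $K_5$ in the complement of $G$. So $G$ has diameter at most 7, and the first assertion applies to both $G$ and $D(G)$.
\end{proof}

The error term in Theorem~\ref{thm:join} cannot be replaced by $O(1)$, or even by $o(\sqrt m)$, because of Hoffman's bound for the double edge. Is it always $O(m^{1-\varepsilon})$, for some $\varepsilon>0$ depending on $H$? For the double edge itself we now know that
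\[
\lfloor\sqrt{2m}\rfloor-1\le z(m)-m\le18\lceil m^{1/3}\rceil^2,
\]
and the natural next question is which of the exponents $1/2$ and $2/3$, if either, is correct.

\end{document}
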